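\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\del}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\oo}{\infty}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\Lie}{\mathcal{L}}

\title{A finite, gauge independent graviton correction\\ to Hawking's emission law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Khavkine (2011 \textit{Class.\ Quantum Grav.}\ \textbf{28} 038001) showed that
the graviton correction to the scalar Hawking spectrum found by Takahashi \& Soda
is dominated by a gauge artifact, and left open what should replace it. I compute
the contribution of radiative gravitons, at first order in Newton's constant $G$,
to the difference between the emitted spectrum and the Planck spectrum times the
interacting greybody factor. This difference is gauge independent, and its mode
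sum converges with no horizon, ultraviolet or infrared cutoff. At high frequency
$\omega$, its ratio to the Planck spectrum is asymptotic to $-\gamma G\omega^2$,
where the number $\gamma>0$ is given explicitly by the free graviton greybody
factors.
\end{abstract}

\section{Introduction}

Takahashi \& Soda~\cite{TS} asked how quantized metric fluctuations change the
Hawking radiation~\cite{H} of a massless scalar field from a Schwarzschild black
hole of radius $2M$. They kept the radiative metric perturbations, those with
multipole $j\ge2$, and neglected the greybody factor. For the number of quanta in
an outgoing mode of frequency $\omega$ and multipole $\ell$, they found
\begin{equation}\label{TS}
 N_{\omega\ell}-n\;\propto\;G\,\frac{\epsilon^2\omega_{\rm cut}^3}{L}
 \coth\frac{\beta\omega}{2},\qquad
 n=\frac1{e^{\beta\omega}-1},\qquad \beta=8\pi M .
\end{equation}
Here $\epsilon$ cuts off a radial integral at the horizon, while
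$\omega_{\rm cut}$ and $1/L$ cut off frequency integrals.

Khavkine~\cite{K} traced the horizon divergence to the singularity of their
`convenient' gauge. He argued that the triple mode overlaps are locally
integrable, at least as distributions, in any regular gauge, and he proposed
removing the other cutoffs by renormalization. He did not evaluate the overlaps or
the mode sums. A further obstacle appears below: some overlaps take different
values in different regular gauges.

These difficulties can be overcome together by comparing the emission with the
absorptivity of the same black hole. For free fields, Hawking's law is
$N_{\omega\ell}=\Gamma_{\omega\ell}\,n$, where $1-\Gamma_{\omega\ell}$ is the
probability that an outgoing quantum, traced backwards, came entirely from past
null infinity. This definition of $\Gamma_{\omega\ell}$ extends to interacting
fields, see equation~\eqref{Gamma}. I will show that
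\begin{equation}\label{law}
 N_{\omega\ell}=\Gamma_{\omega\ell}\,n+\Delta_{\omega\ell}+O(G^2),
\end{equation}
where $\Delta_{\omega\ell}$ is the mode sum~\eqref{Delta} of the explicit
overlaps~\eqref{BK}. The main result is that, for every $\omega>0$ and $\ell\ge0$,
the following statements hold.
\begin{enumerate}
\item[(i)] Each term of $\Delta_{\omega\ell}$ is invariant under the gauge
transformations specified in section~\ref{sec:change}. These may have poles of any
order at the horizon, and include the one that imposes the `convenient' gauge
there.
\item[(ii)] The sum over multipoles and the frequency integral converge, without
any counterterm. Hence $\Delta_{\omega\ell}$ is $G/M^2$ times a parameter-free
function of $M\omega$ and $\ell$.
\item[(iii)] Let $R_j(\nu)$ be the reflection amplitude of the Regge--Wheeler
potential and let $\sigma_j=(j-1)j(j+1)(j+2)$. As $M\omega\to\oo$ at fixed $\ell$,
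\begin{equation}\label{main}
 \frac{\Delta_{\omega\ell}}{G\omega^2\,n}\to-\gamma,\qquad
 \gamma=\frac4\pi\sum_{j\ge2}(2j+1)\int_0^\oo\frac{\d\nu}{\nu}\,
 (1-e^{-\beta\nu})\,\frac{\sigma_j\,|R_j(\nu)|^2}{\sigma_j^2+144M^2\nu^2}.
\end{equation}
The number $\gamma$ is finite, strictly positive, and independent of $M$ and
$\ell$.
\end{enumerate}
Equation~\eqref{law} is an identity of formal perturbation theory in the model
of~\cite{TS}, which has a fixed background and only $j\ge2$ gravitons.
Statements (i)--(iii) are proved with the exact Schwarzschild modes. I do not
compute $\Gamma_{\omega\ell}$ itself at order $G$.

The closest later work that I know of concerns electrodynamics. Silva et
al.~\cite{S} wrote the dissipative part of the $O(\alpha)$ correction to the photon
spectrum in terms of triple overlaps. Koivu et al.~\cite{Ko} evaluated truncations
of that sum numerically, and noted that the modes coming from the horizon are in
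mutual equilibrium. The idea that interactions preserve this equilibrium, which I
also use, goes back to Gibbons \& Perry~\cite{GP} and Leahy \& Unruh~\cite{LU}. In
gravity, a relative correction of order $G\omega^2$ is known from spherically
symmetric self-interaction~\cite{KW,PW}, and prescribed classical metric
fluctuations were treated in~\cite{BFP}. These gravitational calculations do not
include radiative gravitons.

Section~\ref{sec:bg} fixes the notation. Section~\ref{sec:gauge} constructs the
graviton modes, proves~(i) and evaluates the overlaps. Section~\ref{sec:int}
derives~\eqref{law} and proves (ii) and~(iii). Section~\ref{sec:disc} interprets
the result and lists what remains to be done.

\section{Background and notation}\label{sec:bg}

I set $\hbar=c=1$ and measure $M$ as a length. Let $f=1-2M/r$,
$x=r+2M\ln(r/2M-1)$, $u=t-x$ and $v=t+x$. In retarded Eddington--Finkelstein (EF)
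coordinates,
\[
 g=-f\,\d u^2-2\,\d u\,\d r+r^2\Omega_{AB}\,\d\theta^A\d\theta^B .
\]
Indices $a,b$ refer to spacetime, and a prime on a radial function means
$\d/\d r$. The spherical harmonics $Y$ are real and orthonormal. The even harmonics
$Y_A,Y_{AB}$ and the odd ones $X_A,X_{AB}$ are those of Martel \&
Poisson~\cite{MP}, and their indices are raised with $\Omega^{AB}$. For multipole
$j$, put
\[
 \lambda=j(j+1),\qquad\mu=\lambda-2,\qquad\sigma=\lambda\mu .
\]
With $D_A$ the covariant derivative on the unit sphere, $D^AY_A=-\lambda Y$,
$D^AX_A=0$, $D^BY_{AB}=-\frac\mu2Y_A$ and $D^BX_{AB}=-\frac\mu2X_A$.

All radial functions will be built from solutions of
\begin{equation}\label{RW}
 \del_x^2w+(\nu^2-V)w=0,\qquad
 V=f\Bigl(\frac\lambda{r^2}+\frac{2M\varepsilon}{r^3}\Bigr),
\end{equation}
with $\varepsilon=1$ for the scalar and $\varepsilon=-3$ for gravitons of either
parity. For real $\nu\ne0$, the two scattering solutions behave as
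\[
 w^\inn\sim\begin{cases}Te^{-i\nu x}&x\to-\oo\\
 e^{-i\nu x}+Re^{i\nu x}&x\to+\oo\end{cases}\qquad
 w^\up\sim\begin{cases}e^{i\nu x}+\tilde Re^{-i\nu x}&x\to-\oo\\
 Te^{i\nu x}&x\to+\oo\end{cases}
\]
where $|R|^2=|\tilde R|^2=1-|T|^2$. I write $S$ for the outgoing amplitude at
infinity, so $S=R$ for an in-mode and $S=T$ for an up-mode. At the horizon, each
exponential is multiplied by an analytic function of $r$. At infinity, it is
multiplied by a function with a differentiable asymptotic series in $1/r$.

The normalized scalar modes are $(4\pi|\nu|)^{-1/2}e^{-i\nu t}wY/r$. Frequencies
take both signs, with $a_{-\nu}=a_\nu^\dagger$. The Unruh state~\cite{U} is the
Gaussian state with
$\langle a_{\nu_1}^\dagger a_{\nu_2}\rangle=n^{\inn/\up}(\nu_1)\delta(\nu_1-\nu_2)$
for each scalar and graviton mode, where
\begin{equation}\label{occ}
 n^\inn(\nu)=\theta(-\nu),\qquad n^\up(\nu)=|e^{\beta\nu}-1|^{-1}.
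\end{equation}

The observed mode has frequency $\omega>0$ and a harmonic $Y_0$ of multipole
$\ell$. It vanishes on the future horizon, so its radial function is
$\overline{w^\inn_{\omega\ell}}$. Up to normalization, its complex conjugate is
\[
 \phi_0=e^{i\omega u}\,p(r)\,Y_0/r,\qquad p=e^{i\omega x}w^\inn_{\omega\ell},
\]
and $p$ is analytic at $r=2M$. I denote its reflection and transmission amplitudes
by $R_0$ and $T_0$. The cubic vertex couples $\phi_0$ to a graviton of frequency
$\nu_g$ and multipole $j$, and to a second scalar
\[
 \phi=e^{-i\nu_su}\,y(r)\,Y_s/r,\qquad y=e^{-i\nu_sx}w_s,\qquad
 \nu_s+\nu_g=\omega .
\]
I call this graviton--scalar pair \emph{mixed} if one member is an in-mode and the
other is an up-mode. For a mixed pair, $\nu$ denotes the frequency of the in-mode
and $\nu'=\omega-\nu$ that of the up-mode.

Finally, $\vartheta(x)$ is a fixed smooth function, equal to $0$ for $x\le0$ and to
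$1$ for $x\ge2M$.

\section{Gauge independence of mixed overlaps}\label{sec:gauge}

\subsection{Graviton modes in EF coordinates}

Given a solution of~\eqref{RW} with $\varepsilon=-3$, set $\chi=e^{-i\nu x}w$ and
$Z=e^{-i\nu x}(\del_xw+i\nu w)$. Then $f\chi'=Z-2i\nu\chi$ and
$Z'=(\lambda r-6M)\chi/r^3$. Define
\begin{equation}\label{Phi}
\begin{aligned}
 \Phi&=f(\lambda r-6M)\chi+2r(r-3M+i\nu r^2)Z,\\
 \Theta&=6Mf\chi/r+(\mu r+6M)Z,\\
 H&=[(\sigma-12iM\nu)\chi+2\Theta]/r .
\end{aligned}
\end{equation}
Differentiation gives $\Theta=\Phi'-3\Phi/r$, $H=\Phi''-2\Phi'/r$ and
\[
 r^2f\Phi''-2(r-M-i\nu r^2)\Phi'-(\mu+6i\nu r)\Phi=0 .
\]
This is the radial Teukolsky equation of spin $-2$, and $w\mapsto\Phi$ is
Chandrasekhar's transformation~\cite{C}. By the radiation gauge reconstruction of
Chrzanowski, Cohen, Kegeles and Wald~\cite{CCKW}, any solution $\Phi$ of this
equation yields the even parity solution
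\begin{equation}\label{h}
\begin{gathered}
 h=e^{-i\nu u}\bigl(h_0Y\,\d u^2+2h_1Y_A\,\d u\,\d\theta^A
 +r^2HY_{AB}\,\d\theta^A\d\theta^B\bigr),\\
 h_0=\frac{\sigma\Phi}{2r^2},\qquad h_1=-\frac\mu2\Bigl(\Theta+\frac\Phi r\Bigr),
\end{gathered}
\end{equation}
of the linearized vacuum equations. The odd parity solution is obtained by
dropping $h_0$ and replacing $Y_A,Y_{AB}$ by $X_A,X_{AB}$. The coefficients can be
checked against the main linearized Bondi equations, which read
\begin{gather*}
 \bigl(r^4(h_1/r^2)'\bigr)'=-\tfrac\mu2r^2H',\qquad
 -2(rh_0)'=\tfrac\sigma2H+\lambda(r^2h_1)'/r^2,\\
 (r^2fH')'+2i\nu r(rH)'+2h_1'=0,
\end{gather*}
the second being absent for odd parity.

We need modes whose orthonormal components are $O(1/r)$ at infinity. The part of
$w$ proportional to $e^{-i\nu x}$ has $Z=O(r^{-2})$, so by~\eqref{Phi} it meets this
requirement. The outgoing part, per unit amplitude, has
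\[
 \Phi=-4\nu^2r^3-2i\nu\mu r^2+\tfrac12(\sigma-12iM\nu)r+O(1),
\]
and therefore
\begin{equation}\label{asym}
\begin{gathered}
 h_0=-2\nu^2\sigma r-i\nu\mu\sigma+O(r^{-1}),\qquad h_1=2\nu^2\mu r^2+O(1),\\
 H=4i\nu\mu-(\sigma-12iM\nu)/r+O(r^{-2}).
\end{gathered}
\end{equation}
The offending terms are pure gauge. For even and odd parity respectively, let
\begin{equation}\label{Xi}
\begin{aligned}
 \Xi&=e^{-i\nu u}\bigl[\sigma Y\del_u+\sigma(i\nu r-\tfrac\lambda2)Y\del_r
 +(2i\nu\mu-\sigma/r)Y^A\del_A\bigr],\\
 \Xi&=e^{-i\nu u}\,2i\nu\mu\,X^A\del_A .
\end{aligned}
\end{equation}
Then $\Lie_\Xi g$ has the form of the first line of~\eqref{h}, with $h_0$ and $h_1$
as in~\eqref{asym}, and with $H=4i\nu\mu-2\sigma/r$ (even) or $H=4i\nu\mu$ (odd).
Hence
\begin{equation}\label{hhat}
 \hat h=\frac{h-S\,\Lie_{\vartheta\Xi}\,g}{\sigma^{1/2}d},\qquad
 d=(\sigma^2+144M^2\nu^2)^{1/2},
\end{equation}
is $O(1/r)$. Because of the factor $\vartheta$, an in-mode is still purely ingoing
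at the horizon.

To normalize these modes, recall two facts about the Zerilli--Moncrief and
Cunningham--Price--Moncrief functions $\Psi$~\cite[Sec.~VI]{MP}. The outgoing
amplitude of $\Psi$ is the coefficient of $rY_{AB}$ or $rX_{AB}$ in the metric
perturbation, and the energy flux is $\sigma|\del_u\Psi|^2/64\pi G$. Thus
$(\sigma/64\pi G)^{1/2}\Psi$ is canonically normalized. For $\hat h$, the outgoing
amplitude is $S(\pm\sigma+12iM\nu)/(\sigma^{1/2}d)$, of modulus $|S|\sigma^{-1/2}$.
The Zerilli and Regge--Wheeler potentials have the same $|R|$ and $|T|$~\cite{C}.
So, up to a phase, the normalized in- and up-modes of both parities are
$(16G/|\nu|)^{1/2}\hat h$.

\subsection{Changes of gauge}\label{sec:change}

The tensor
$\tau_{ab}=\del_{(a}\phi_0\,\del_{b)}\phi-\frac12g_{ab}\,\del\phi_0\cdot\del\phi$ is
conserved. The triple mode overlap is
\begin{equation}\label{I}
 I=\int r^2\,\d r\,\d\Omega\;\hat h^{ab}\tau_{ab},
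\end{equation}
whose integrand is independent of time. At infinity, oscillatory integrals have
their usual distributional (Abel) value, obtained by inserting $e^{-\delta x}$ and
letting $\delta\downarrow0$. At the horizon I take the finite part, which is the
constant term in the expansion of the integral as its lower limit tends to $2M$.
In the gauge~\eqref{hhat}, the integrand per unit $x$ is bounded at the horizon, so
the finite part is again the Abel value.

Consider a change $\hat h\to\hat h+\Lie_\zeta g$, where $\zeta$ is a smooth vector
field of frequency $\nu_g$ on the exterior. I impose two conditions.
\begin{enumerate}
\item The orthonormal components of $\zeta$ tend to zero at infinity.
\item Near the horizon, $\zeta=e^{-i\nu_gv}\zeta_-+e^{-i\nu_gu}\zeta_+$, where the
EF components of $\zeta_\pm$ are smooth functions of $(r,\theta^A)$ divided by an
integer power of $f$. For an in-mode, $\zeta_+=0$.
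\end{enumerate}
The first condition keeps the frame of the distant observer fixed. The last
requirement says that an in-mode continues to have no data on the past horizon.
The vector fields that impose the `convenient' and Regge--Wheeler gauges are local
expressions in the perturbation, with at most poles at $f=0$~\cite[Sec.~3.1]{K}.
Once cut off at large $r$, they satisfy both conditions.

For a mixed pair, every term of the integrand near the horizon is $e^{-2i\nu x}$ or
$e^{-2i\omega x}$ times a smooth function divided by a power of $f$. Indeed, after
the $u$-dependence is removed, $\phi_0$ contributes no exponential, the in-mode
contributes $e^{-2i\nu x}$, and the up-mode contributes $1$ or $e^{-2i\nu'x}$. Now
$e^{ikx}$ is $f^{2iMk}$ times an analytic function. For real $k\ne0$, such a term
has no constant part, and its radial integral is a constant plus terms of the same
kind. So the finite part is well defined. By conservation of $\tau_{ab}$, the gauge
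transformation changes $I$ by
\begin{equation}\label{dI}
 \delta I=\Bigl[\,2r^2\int\d\Omega\;\tau^r{}_a\,\zeta^a\Bigr]_{r\to2M}^{r\to\oo}.
\end{equation}
The bracket tends to zero at infinity, since $\tau_{ab}=O(r^{-2})$. At the horizon,
its finite part vanishes by the observation just made. Therefore \emph{mixed
overlaps are gauge invariant}. In particular, they do not depend on $\vartheta$.
Only mixed overlaps will enter $\Delta_{\omega\ell}$, so this proves~(i).

The conclusion fails for a pair of up-modes. The field
$\zeta=(1-\vartheta)e^{-i\nu_gu}Y\del_u$ is smooth across the past horizon, and it
generates everywhere regular wave packets. Yet~\eqref{dI} gives
\begin{equation}\label{anom}
 \delta I=2\omega\nu_sT_0\int\d\Omega\;Y_sYY_0,
\end{equation}
which is in general nonzero. Regularity of the gauge is therefore not enough to fix
all the vertex factors.

\subsection{Explicit form of the overlaps}

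Define the angular integrals
\[
 Q_0=\int\d\Omega\,Y_sYY_0,\quad Q_1=\int\d\Omega\,Y_sY^AD_AY_0,\quad
 Q_2=\int\d\Omega\,Y_sY^{AB}D_AD_BY_0 .
\]
For odd parity, set $Q_0=0$ and use $X^A,X^{AB}$. I claim that, for a mixed pair,
\begin{equation}\label{BK}
\begin{gathered}
 I=B-K,\qquad
 B=\frac{2S_sS_g\,\nu_s}{\sigma^{1/2}d}\,(\nu_s\sigma Q_0+2\nu_g\mu Q_1),\\
 K=\frac1{\sigma^{1/2}d}\int_{2M}^\oo\frac{\d r}{r^2}\,y\,
 \Bigl\{\frac\sigma2\Phi p''Q_0
 +\mu\Bigl[\Bigl(\Theta+\frac\Phi r\Bigr)p'-\frac{\Theta p}r\Bigr]Q_1+Hp\,Q_2\Bigr\},
\end{gathered}
\end{equation}
where $\sigma$, $\mu$ and $d$ refer to the graviton.

The tensor $h$ is traceless. Omitting the factor $e^{-i\nu_gu}$, its nonzero
contravariant components are $h^{rr}=h_0Y$, $h^{rA}=-h_1Y^A/r^2$ and
$h^{AB}=HY^{AB}/r^2$. We have
\begin{gather*}
 \sigma^{1/2}d\;\hat h^{ab}\tau_{ab}
 =\nabla_a\mathcal J^a-\phi\,\nabla_a(h^{ab}\del_b\phi_0),\\
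 \mathcal J^a=\phi\,h^{ab}\del_b\phi_0-2S_g\vartheta\,\tau^a{}_b\,\Xi^b .
\end{gather*}
With $\tilde p=p/r$, and omitting exponentials in $u$,
\begin{align*}
 r^2\nabla_a(h^{ab}\del_b\phi_0)
 ={}&[(r^2h_0\tilde p')'+\lambda h_1\tilde p']\,YY_0
 -[(h_1\tilde p)'+h_1\tilde p'+\tfrac\mu2H\tilde p]\,Y^AD_AY_0\\
 &+H\tilde p\,Y^{AB}D_AD_BY_0 .
\end{align*}
Substituting~\eqref{h}, and using $h_1'=-\frac\mu2(H+2\Phi/r^2)$, turns this term
into $K$.

It remains to evaluate the flux $r^2\int\d\Omega\,\mathcal J^r$ at the two ends. At
the horizon it has no constant term, as in section~\ref{sec:change}. At infinity,
its terms oscillate as $e^{ikx}$ with $k=0$, $-2\nu$, $2\omega$ or $2\nu'$. Only
$k=0$, where all three waves are outgoing, survives Abel summation. For that term,
in coordinate components,
\[
 \tau^r{}_u=-\tau_{uu}+O(r^{-3}),\qquad \tau^r{}_A=-\tau_{uA}+O(r^{-3}),\qquad
 \tau^r{}_r=O(r^{-4}).
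\]
Use~\eqref{asym}, \eqref{Xi} and $\int\d\Omega\,Y_0Y^AD_AY_s=\lambda Q_0-Q_1$. The
two parts of $\mathcal J^r$ then give $2S_sS_g$ times
\[
 \nu_g^2\mu(\lambda Q_0-Q_1)\qquad\text{and}\qquad
 \omega\nu_s\sigma Q_0-\omega\nu_g\mu(\lambda Q_0-Q_1)+\nu_s\nu_g\mu Q_1,
\]
respectively. Since $\omega=\nu_s+\nu_g$, these add up to
$\nu_s(\nu_s\sigma Q_0+2\nu_g\mu Q_1)$, which proves~\eqref{BK}.

\section{Interaction and convergence}\label{sec:int}

Let $b_\omega$ annihilate the observed mode at future null infinity, so that
$\langle b_{\omega_1}^\dagger b_{\omega_2}\rangle
=N_{\omega_1\ell}\,\delta(\omega_1-\omega_2)$. I make the usual assumptions of
perturbative scattering theory on a static background. Namely, $b_\omega$ is a
formal power series in $G^{1/2}$ and in the in- and up-operators, it is covariant
under time translations and rotations, and it obeys the canonical commutation
relations. Regulators compatible with these assumptions are understood for now. In
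particular, the gravitons are restricted to $j\le j_{\max}$ and
$1/L<|\nu_g|<\omega_{\rm cut}$.

Expand $b_\omega$ in Wick products with respect to the Unruh state. By the
symmetries, including the change of sign of the scalar field,
\begin{equation}\label{b}
 b_\omega=s_\inn a^\inn_\omega+s_\up a^\up_\omega+q_\omega+\cdots,
\end{equation}
where $q_\omega$ is bilinear in a scalar and a graviton operator. The omitted Wick
products have degree at least three and are $O(G)$. All self-energy corrections
are contained in the coefficients $s_\inn$ and $s_\up$, which we will not need to
know. The commutator of the free $b_\omega$ with the interaction
$\frac12\int h^{ab}T_{ab}$ gives, to leading order,
\[
 q_\omega=i\sum\int\d\nu_g\,
 \Bigl(\frac{4G}{\omega|\nu_s\nu_g|}\Bigr)^{1/2}I\;a_{\nu_s}a_{\nu_g}.
\]
The prefactor is $2\pi$, from the time integral, times the three mode
normalizations. The sum runs over the harmonics, the parity and the in/up labels.
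Write $P=4G|I|^2/(\omega|\nu_s\nu_g|)$.

The part of the state $b_\omega^\dagger|\text{Unruh}\rangle$ that is created by
in-operators alone has squared norm, per $\delta(\omega_1-\omega_2)$,
\begin{equation}\label{Gamma}
 1-\Gamma_{\omega\ell}=|s_\inn|^2+\sum_{\inn,\inn}\int_0^\omega\d\nu_g\,P+O(G^2).
\end{equation}
This defines the interacting greybody factor, which equals $|T_0|^2$ at $G=0$. It
can be determined without measuring $N_{\omega\ell}$, because the coefficients
in~\eqref{Gamma} give the linear and quadratic response of
$\langle b_\omega\rangle$ to classical waves sent in from infinity.

Wick products of different degrees are orthogonal. Dropping the delta functions
and terms of order $G^2$, equation~\eqref{b} therefore gives
\begin{align*}
 N_{\omega\ell}&=n\,|s_\up|^2+\langle q^\dagger q\rangle,\\
 1+N_{\omega\ell}&=|s_\inn|^2+(1+n)|s_\up|^2+\langle qq^\dagger\rangle .
\end{align*}
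Eliminate $|s_\up|^2$ and use $1+n=e^{\beta\omega}n$. The result is
\[
 N_{\omega\ell}=n(1-|s_\inn|^2)+n\sum\int\d\nu_g\,P\,
 \bigl[e^{\beta\omega}n_s(\nu_s)n_g(\nu_g)-n_s(-\nu_s)n_g(-\nu_g)\bigr],
\]
where $n_s$ and $n_g$ are the occupation numbers~\eqref{occ} of the two modes.

For two up-modes the bracket vanishes identically, since
$n^\up(-\nu)=e^{\beta\nu}n^\up(\nu)$. Thus \emph{the overlaps affected
by~\eqref{anom} drop out by detailed balance}. For two in-modes the bracket is
$-\theta(\nu_s)\theta(\nu_g)$, which supplies the second term of~\eqref{Gamma}. The
mixed pairs remain, and give~\eqref{law} with
\begin{equation}\label{Delta}
 \Delta_{\omega\ell}=-\frac{4Gn}\omega\;\mathrm{P.V.}\!\int_{-\oo}^\oo
 \frac{\d\nu}{\nu}\,\frac{W(\nu)}{|\nu'|}\sum_{\rm mixed}|I|^2,\qquad
 W(\nu)=\frac{\min(1,e^{\beta\nu})}{|1-e^{-\beta\nu'}|}.
\end{equation}
The principal value is at $\nu=0$. It is not an additional prescription: the
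frequencies $\pm\nu$ belong to the same oscillator, so the cutoff $1/L$ removes
them together. The rest of this section shows that all the cutoffs
in~\eqref{Delta} can be removed, in any order.

\subsection{Bounds on the radial functions}\label{sec:radial}

From now on $2M=1$. Fix $\ell$ and $\omega_0>0$, and let $\omega\ge\omega_0$.
Positive constants $c$, $C$ and exponents $k$ may change from line to line. They
may depend on $\ell$ and $\omega_0$, but on no other frequency or multipole. Put
\[
 J=j+1,\qquad\hat\nu=\min(1,|\nu|),\qquad
 \|w\|^2=\int_1^\oo|w|^2\,\frac{\d r}{r^2}.
\]
The \emph{far side} of a mode is $x\le0$ for $w^\inn$ and $x\ge0$ for $w^\up$.
There are constants $c_0$ and $C_0$ such that the scattering solutions
of~\eqref{RW}, for either field and any of its multipoles $j$, obey the following
bounds.
\begin{enumerate}
\item[(a)] $|\del_xw|\le6|\nu|$ and $|w|\le CJ^{1/2}$.
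\item[(b)] If $J\ge C_0(1+|\nu|)$, then $|T|+|w|+|\del_xw|\le Ce^{-cJ}$ on the far
side.
\item[(c)] If $|\nu|\le c_0$, then $|w|\le C|\nu|(1+|x|)$, and
$|T|+|w^\up|\le C|\nu|^{3/5}$ for $x\ge0$.
\item[(d)] $\|w^\inn\|\le CJ^{1/3}\hat\nu^{1/2}$ and
$\|w^\up\|\le CJ^{1/3}\hat\nu^{3/5}$.
\item[(e)] $|R|\le CJ^{5/2}/|\nu|$. If $\nu_1,\nu_2\ge\omega_0/2$ and
$|\nu_1-\nu_2|\le1$, then $|T(\nu_1)-T(\nu_2)|\le CJ^3|\nu_1-\nu_2|^{1/2}$.
\end{enumerate}

\paragraph{Proof of (a).} With $z=1/r$,
\[
 \del_x\ln V=-z\,\frac{2\lambda+3(\varepsilon-\lambda)z-4\varepsilon z^2}
 {\lambda+\varepsilon z}.
\]
The fraction has a single, simple zero in $0\le z\le1$, and tends to $2-3z$ as
$j\to\oo$. So $V$ has one maximum $x_m$, which stays in a bounded set, and
$|\del_x\ln V|\ge c\min(1,|x-x_m|)/r$.

The function $E=|\del_xw|^2+(\nu^2-V)|w|^2$ satisfies $\del_xE=-|w|^2\del_xV$. On
each side of $x_m$ it is therefore bounded above by its limit at that end. This
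limit is at most $4\nu^2$, and it equals $2\nu^2|T|^2$ at the transmitted end. In
particular, $|\del_xw|\le2|\nu|$ wherever $V\le\nu^2$.

The flux $|\mathrm{Im}\,\bar w\,\del_xw|=|\nu||T|^2$ is nonzero, so $w$ has no
zeros, and $\del_x^2|w|\ge(V-\nu^2)|w|$. Thus $|w|$ is convex on the barrier
$\{V>\nu^2\}$, and
\begin{equation}\label{L1}
 \int_{V>\nu^2}(V-\nu^2)|w|\,\d x\le4|\nu| .
\end{equation}
Integrating~\eqref{RW} now gives $|\del_xw|\le6|\nu|$ everywhere.

Let $\delta=1/(2J)$. Where $V\le(1-\delta)\nu^2$, we have $|w|\le2\delta^{-1/2}$.
On the set $(1-\delta)\nu^2\le V\le\nu^2$, we have $r\le CJ/|\nu|$, and $\ln V$
varies by at most $2\delta$. This set therefore has length at most
$C\delta^{1/2}J/|\nu|$, and $|w|\le CJ^{1/2}$ on it. Convexity extends the bound to
the barrier. If there is a barrier, the same argument at the transmitted end gives
\begin{equation}\label{far}
 |w|\le CJ^{1/2}|T|\quad\text{at and beyond the turning point on that side.}
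\end{equation}

\paragraph{Proof of (b).} For large $C_0$ we have $V-\nu^2\ge c^2J^2$ on $|x|\le1$.
Comparison of $|w|$ with $\cosh cJx$ gives $|w(0)|\le Ce^{-cJ}$. The flux at $x=0$
gives $|T|^2\le6|w(0)|$. Convexity and~\eqref{far} then bound $|w|$ on the whole far
side. The derivative is bounded by interpolation between $w$ and
$\del_x^2w=(V-\nu^2)w$.

\paragraph{Proof of (c).} For small $c_0$ we have $V-\nu^2\ge c$ on $[0,1]$.
By~\eqref{L1}, $|w|\le C|\nu|$ somewhere in that interval, and the first claim
follows from~(a).

Let $x_+$ be the right turning point. Since $V\ge f/r^3$, we have
$x_+\ge c|\nu|^{-2/3}$. On $[0,x_+]$, write $w^\up=w^\up(0)y_1+w^\up(x_+)y_2$, where
the real solutions $y_1,y_2$ have boundary values $(1,0)$ and $(0,1)$. As $y_1$ is
convex and nonnegative, their Wronskian has modulus $|\del_xy_1(x_+)|\le1/x_+$.
Together with~\eqref{far}, this gives
\[
 |\nu||T|^2\le|w^\up(0)||w^\up(x_+)|/x_+\le C|\nu|^{5/3}J^{1/2}|T| .
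\]
So $|T|\le CJ^{1/2}|\nu|^{2/3}$, and by convexity $|w^\up|\le CJ|\nu|^{2/3}$ for
$x\ge0$. For large $J$, take the geometric mean of these bounds and~(b), with
weights $9/10$ and $1/10$.

\paragraph{Proof of (d).} For $|\nu|\le c_0$, the claim for $w^\up$ follows
from~(c). The claim for $w^\inn$ follows from
\[
 \int_1^\oo\min\bigl(J,\nu^2(1+|x|)^2\bigr)\frac{\d r}{r^2}\le CJ^{1/2}|\nu| .
\]
Otherwise we must show that $\int_0^1|w|^2\d z\le CJ^{2/3}$. This is clear if $j=0$
or if $\nu^2\ge2\max V$, so assume that $j\ge1$ and $|\nu|\le CJ$. The quartic
polynomial $V(z)$ satisfies $|\del_zV|+|\del_z^2V|\ge cJ^2$. Hence the set
$|V-\nu^2|\le J^{4/3}$ has $z$-measure at most $CJ^{-1/3}$, and by~(a) it contributes
at most $CJ^{2/3}$. Where $\nu^2-V>J^{4/3}$, the bound on $E$ gives
$|w|^2\le CJ^{2/3}$. The set $V-\nu^2>J^{4/3}$ contributes at most $CJ^{1/6}$, by (a)
and~\eqref{L1}.

\paragraph{Proof of (e).} The first bound follows from (a) and
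$2i\nu R=\int e^{-i\nu x}Vw^\inn\d x$. For the second, let $\delta=|\nu_1-\nu_2|$.
The Wronskian of $w^\inn_{\nu_1}$ and $w^\up_{\nu_2}$, divided by $i(\nu_1+\nu_2)$,
has $x$-derivative $O(J\delta)$. At $x=X\ge1$ and at $x=-X$ it equals $T(\nu_2)$ and
$T(\nu_1)$ respectively, up to errors $O(\delta X+J^3/X)$, because
$\int_{|x|>X}V|w|\,\d x\le CJ^{5/2}/X$. Now take $X=\delta^{-1/2}$.

\paragraph{Jost solutions.} Let $e^{\pm i\nu x}\psi_\pm$ be the solutions with
$\psi_\pm\to1$ at infinity. They obey
\begin{equation}\label{Jost}
\begin{aligned}
 \psi_\pm(x)&=1+\int_0^\oo\frac{e^{\pm2i\nu s}-1}{\pm2i\nu}\,
 (V\psi_\pm)(x+s)\,\d s,\\
 \del_x\psi_\pm(x)&=-\int_0^\oo e^{\pm2i\nu s}\,(V\psi_\pm)(x+s)\,\d s .
\end{aligned}
\end{equation}
For large $\mathrm{Re}\,x$, the function $r(x)$ is holomorphic and
$|V|\le CJ^2/|x|^2$. By iteration of~\eqref{Jost}, $\psi_\pm$ is holomorphic in
$\mathrm{Re}\,x\ge CJ^2/\hat\nu$, with $|\psi_\pm|\le C$ and
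$|\del_x\psi_\pm|\le CJ^2/|x|$. If $|\nu|\ge\omega_0/2$, one integration by parts
improves the last bound to $CJ^4/|x|^2$.

\paragraph{The observed mode.} Here $p=\psi_-+R_0e^{2i\omega x}\psi_+$. Split it as
$p=p_1+p_2$, with $p_2=\vartheta R_0e^{2i\omega x}\psi_+$. Then
\begin{equation}\label{p}
 |p_1|+\omega r^2|p_1'|+\omega r^3|p_1''|\le C,\qquad
 |R_0|\le C_k\,\omega^{-k}\ \text{ for every }k .
\end{equation}
To see this, differentiate the equation $(fp')'-2i\omega p'=(V/f)p$ a total of $k$
times. The result has the form
\[
 \bigl(f^{k+1}e^{-2i\omega x}p^{(k+1)}\bigr)'
 =f^ke^{-2i\omega x}\sum_{m\le k}c_{km}(r)\,p^{(m)},
\]
with smooth coefficients independent of $\omega$. Start from~(a) and integrate from
the horizon. By induction, every derivative of $p$ is bounded on bounded
$r$-intervals, uniformly in $\omega$. Solving the original equation for
$2i\omega p'$ then shows that $p'$ and $p''$ are $O(1/\omega)$ there.

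Likewise, \eqref{Jost} gives $|\del_x^k\psi_\pm|\le C_kr^{-k}$ for $x\ge0$. The
equation $2i\omega\del_x\psi_-=\del_x^2\psi_--V\psi_-$ then gives
$\del_x\psi_-=O(\omega^{-1}r^{-2})$ and $\del_x^2\psi_-=O(\omega^{-1}r^{-3})$.
Finally, for large $\omega$, all derivatives of
$R_0e^{2i\omega x}=(p-\psi_-)/\psi_+$ are uniformly bounded on $0\le x\le1$. This
gives the bound on $R_0$, and~\eqref{p} follows.

\subsection{Convergence of the triple mode overlap}

Let $|\cdot|_j$ denote the root sum of squares over the scalar harmonic $Y_s$ and
over all graviton harmonics of multipole $j$. The multipole of $Y_s$ differs from
$j$ by at most $\ell$. Completeness of the $Y_s$ and the addition theorem give
\begin{equation}\label{ang}
 |Q_0|_j^2=\frac{2j+1}{4\pi},\qquad|Q_1|_j\le Cj^{3/2},\qquad|Q_2|_j\le Cj^{5/2}.
\end{equation}
For a mixed pair, put
\[
 \Lambda=1+\omega+|\nu|,\qquad\rho=\hat\nu^{1/3}\,\hat\nu'^{\,11/20},\qquad
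 \eta=\begin{cases}1&j\le C_1\Lambda,\\ e^{-cj}&j>C_1\Lambda,\end{cases}
\]
where $C_1$ is so large that (b) applies to both modes in the second case. I will
prove that
\begin{equation}\label{Kbound}
 \sum_j|K|_j^2\le C\rho^2\,\omega^{10/3}(\Lambda/\omega)^k .
\end{equation}
Write $K=K_1+K_2$, according to $p=p_1+p_2$.

\paragraph{The term $K_1$.} Let $\xi=1+|\nu_g|\le\Lambda$ and $U=|\chi|+|Z|/\xi$.
Then
\[
 U\le2|w_g|+|\del_xw_g|/\xi\le2|w_g|+6\hat\nu_g,
\]
so $U$ obeys the same bounds (a), (b) and~(d) as $|w_g|$. From~\eqref{Phi},
\[
 |\Phi|\le C(j^2+\xi^2)r^3U,\qquad|\Theta|\le Cj^2\xi rU,\qquad
 |H|\le C(d+j^2\xi)U .
\]
Insert these bounds, \eqref{p} and~\eqref{ang} into~\eqref{BK}, and use
$d\ge\sigma\ge j^4$. This gives
\[
 |K_1|_j\le Cj^{1/2}\Bigl(1+\frac\Lambda j+\frac{\Lambda^2}{\omega j^2}\Bigr)
 \max\int_1^\oo|w_s|\,U\,\frac{\d r}{r^2},
\]
the maximum being over the allowed scalar multipoles.

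By (d), the integral is at most $Cj^{2/3}\hat\nu^{1/2}\hat\nu'^{\,3/5}$. For
$j>C_1\Lambda$ it is also at most $Ce^{-cj}$, by (a) and~(b), because every point
lies on the far side of one member of a mixed pair. This is the reason why no
counterterm is needed. The geometric mean of the two bounds, with weights $11/12$
and $1/12$, gives
\[
 |K_1|_j\le C(\Lambda/\omega)(1+\Lambda/j)\,j^{7/6}\rho\,\eta .
\]
Squaring and summing over $j$ proves~\eqref{Kbound} for $K_1$.

\paragraph{The term $K_2$.} This term is proportional to $R_0$, so by~\eqref{p} we
can afford polynomial losses. Write $\lesssim$ for an inequality up to a factor
$C(\Lambda+j)^k$, and set $\alpha=\min(\hat\nu'^{\,3/5},\eta)$. It is enough to show
that
\begin{equation}\label{K2}
 |K_2|_j\lesssim|R_0|\,\hat\nu\,\alpha\ln(2/\hat\nu'),
\end{equation}
since $\hat\nu\alpha\ln(2/\hat\nu')\le C\rho\eta$ after decreasing $c$.

Per unit $x$, the integrand is $R_0e^{i\omega x}w_s$ times a linear combination of
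$w_g$ and $\del_xw_g$. The coefficients vanish for $x\le0$, are $\lesssim|r|$, and
are holomorphic for large $\mathrm{Re}\,x$. Choose $x_1=C(\Lambda+j)^2$ so large
that, for $\mathrm{Re}\,x\ge x_1$, we have $|V|\le\omega^2/16$ and the Jost
estimates hold at all frequencies above $\omega_0/2$. On $[0,x_1]$, the in-mode and
its derivative are $\lesssim\hat\nu$, by (a) and~(c). On all of $x\ge0$, the up-mode
and its derivative are $\lesssim\alpha$, and so is its amplitude $T$. Hence the
interval $[0,x_1]$ contributes $\lesssim|R_0|\hat\nu\alpha$.

For $x\ge x_1$, let $\nu_1$ be the larger of $\nu,\nu'$ and let $\nu_2$ be the
other. Then
\[
 \nu_1\ge\omega/2,\qquad \nu_1\ge|\nu_2| .
\]
Decompose the mode of frequency $\nu_1$ into Jost solutions. Its outgoing part
produces the factor $e^{i(\omega+\nu_1)x}$. By Gronwall's inequality, the other mode
grows along vertical lines no faster than $e^{(|\nu_2|+\omega/4)\mathrm{Im}\,x}$.
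We can therefore rotate the contour to $x_1+i[0,\oo)$, where the integrand decays
like a polynomial times $e^{-3\omega\,\mathrm{Im}\,x/4}$, and then remove the Abel
factor. This part is also $\lesssim|R_0|\hat\nu\alpha$.

An ingoing part is present only when $\nu_1=\nu$, and then $\hat\nu\ge c$. Let
$x_2=x_1/\hat\nu'$. On $[x_1,x_2]$ we have $|\nu'|r\lesssim1$, so interpolation
between $w^\up$ and $\del_x^2w^\up$ gives $|\del_xw^\up|\lesssim\alpha/r$. If the
graviton is the up-mode, it follows that $|Z|\lesssim\alpha/r$. If it is the
in-mode, its ingoing part has $|Z|=|\del_x\psi_-|\lesssim r^{-2}$. In both cases,
\eqref{Phi} shows that the integrand is $\lesssim|R_0|\alpha/r$. This interval
produces the logarithm in~\eqref{K2}.

Beyond $x_2$, the Jost estimates apply to the up-mode as well. By~\eqref{Phi}, the
integrand is then $R_0e^{2i\nu'x}$ times a holomorphic function that is
$\lesssim\alpha(|x|^{-1}+\hat\nu'^{\,2}|x|)$. Rotate the contour at $x_2$, upwards or
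downwards according to the sign of $\nu'$. The result is $\lesssim|R_0|\alpha$. This
proves~\eqref{K2}, and hence~\eqref{Kbound}.

\subsection{Convergence of the summations over modes}

Next consider the boundary term $B$ in~\eqref{BK}. If the scalar is the in-mode,
then $|B|_j\le C\max|R_sT_g|\,|\nu|\Lambda j^{-3/2}$. By (e) and $|R_s|\le1$, we have
$|R_s|^2\le Cj|\nu|^{-2/5}$. By~(c), $|T_g|\le C\hat\nu'^{\,3/5}$. Hence
$\sum_j|B|_j^2\le C\rho^2\Lambda^{18/5}$ in this case.

If the graviton is the in-mode, write $B=B_0+B_1$, with
\[
 B_0=2R_gT_s\,\nu'^2\,\frac{\sigma^{1/2}}d\,Q_0,\qquad
 B_1=4R_gT_s\,\nu\nu'\,\frac{\mu}{\sigma^{1/2}d}\,Q_1 .
\]
Then $\sum_j|B_0|_j^2\le C\nu'^4$, while
\[
 \sum_j|B_1|_j^2\le C\nu^2\nu'^2\sum_j\frac{j^3}{j^8+\nu^2}
 \le C\frac{\nu^2\nu'^2}{1+|\nu|}\le C\rho^2\Lambda^3 .
\]

Combining these estimates with~\eqref{Kbound}, the sum of squares of everything in
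$I$ other than $B_0$ is at most $C\rho^2\omega^{18/5}(\Lambda/\omega)^k$. Set
$B_0=0$ when the scalar is the in-mode. By the Cauchy--Schwarz inequality,
\begin{equation}\label{rest}
 \sum_{\rm mixed}\bigl||I|^2-|B_0|^2\bigr|
 \le C\,\hat\nu^{1/3}\,\hat\nu'^{\,11/10}\,\omega^{19/5}(\Lambda/\omega)^k .
\end{equation}
Let $\delta(\nu)$ be the distance from $\nu$ to $[0,\omega]$. We have
\[
 W\le\frac{Ce^{-\beta\delta(\nu)}}{\hat\nu'},\qquad
 \frac\Lambda\omega\le C(1+\delta(\nu)),\qquad
 \frac1{|\nu\nu'|}\le\frac1\omega\Bigl(\frac1{|\nu|}+\frac1{|\nu'|}\Bigr).
\]
So the contribution of~\eqref{rest} to~\eqref{Delta} converges absolutely at
$\nu=0$, at $\nu'=0$ and at infinity. It is bounded by
\begin{equation}\label{err}
 C\,Gn\,\omega^{9/5}\ln(2+\omega).
\end{equation}

Only $|B_0|^2$ remains. Both $d$ and $|R_g|=|R_j(\nu)|$ are even in $\nu$. Pairing
$\nu$ with $-\nu$, its contribution to~\eqref{Delta} is
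\begin{equation}\label{lead}
 -16\,G\omega^2n\sum_{j\ge2}\int_0^\oo\frac{\d\nu}\nu\,
 \frac{\sigma|R_j(\nu)|^2}{d^2}\,\bigl[F_j(\nu)-F_j(-\nu)\bigr],
\end{equation}
where
\[
 F_j(\nu)=W(\nu)\,\Bigl|1-\frac\nu\omega\Bigr|^3\,
 \bigl|T_s(\omega-\nu)\,Q_0\bigr|_j^2 .
\]
Uniformly in $\omega\ge\omega_0$, we have $F_j\le Cj$, and $W$ is Lipschitz near
$\nu=0$. The H\"older bound in~(e) therefore gives
\[
 |F_j(\nu)-F_j(-\nu)|\le Cj\min(1,j^3\nu^{1/2}).
\]
The resulting majorant of the integrand in~\eqref{lead} is independent of $\omega$,
and
\[
 \sum_{j\ge2}j\int_0^\oo\frac{\d\nu}\nu\,
 \frac{\sigma\min(1,j^3\nu^{1/2})}{\sigma^2+36\nu^2}
 \le C\sum_{j\ge2}\frac{\ln j}{j^3}<\oo .
\]
Thus~\eqref{lead} converges absolutely. Since $\omega_0$ was arbitrary, this proves
the convergence claimed in~(ii). The dependence on $G/M^2$ follows by dimensional
analysis.

Now let $\omega\to\oo$, with $j$ and $\nu>0$ fixed. By~(e), $|T_s|\to1$.
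By~\eqref{ang}, it follows that
\[
 F_j(\nu)-F_j(-\nu)\to\frac{2j+1}{4\pi}\,(1-e^{-\beta\nu}).
\]
The error~\eqref{err} is $o(G\omega^2n)$, so dominated convergence in~\eqref{lead}
gives~\eqref{main}, with $\gamma$ finite. The integrand defining $\gamma$ is
nonnegative, and $|R_j(\nu)|\to1$ as $\nu\to0$ by~(c). Hence $\gamma>0$, which
proves~(iii).

\section{Discussion}\label{sec:disc}

None of the three cutoffs in~\eqref{TS} survives in $\Delta_{\omega\ell}$. The
horizon cutoff is unnecessary because a mixed overlap has no non-oscillating term
at the horizon. The ultraviolet cutoff is unnecessary because the centrifugal
barrier separates in-modes from up-modes at high multipoles, while thermal factors
control high frequencies. The infrared cutoff is unnecessary because the soft
graviton terms at $\pm\nu$ cancel. The frequency dependence also differs
from~\eqref{TS}, which tends to a constant at large $\omega$. The
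correction~\eqref{main} decays like $\omega^2e^{-\beta\omega}$.

The leading term has a simple meaning. In the gauge~\eqref{h}, the cones of
constant $u$ remain null, and the $u$-component of $\Xi$ measures their time delay
relative to a distant clock. Fluctuations of this delay let an escaping quantum
exchange energy with gravitons. The up-gravitons are thermal and leave the Planck
distribution intact. The in-gravitons are in their vacuum and can only take energy
away, which depletes the tail. By the formula for $B_0$, a quantum of high
frequency $\omega$ loses energy to them with the spectrum
\[
 \frac{\d E}{\d\nu}=\frac{4G\omega^2}\pi\sum_{j\ge2}
 \frac{(2j+1)\,\sigma_j\,|R_j(\nu)|^2}{\sigma_j^2+144M^2\nu^2}.
\]
This provides a check of the normalization. Since
$\sum_{j\ge2}(2j+1)/\sigma_j=1/3$, the limit as $\nu\to0$ is $4G\omega^2/3\pi$. It
agrees with the value $0.4244\,G\omega^2$ known for the time-reversed classical
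process, a massless particle falling radially into the black hole~\cite{CL}.

Because $\Gamma_{\omega\ell}\le1$ by its definition, the result also constrains the
spectrum itself. To first order in $G$ and at high frequency,
\[
 N_{\omega\ell}\le n\,\bigl[1-(\gamma+o(1))\,G\omega^2\bigr].
\]
The physically relevant range is $1/M\ll\omega\ll G^{-1/2}$. For a rough idea of the
size, replace $|R_j|^2$ by a step at the geometric optics threshold
$M\nu=(j+\frac12)/\sqrt{27}$. This uncontrolled approximation gives
$\gamma\approx1.4$. The spherically symmetric self-interaction gives the relative
correction $+4\pi G\omega^2$~\cite{PW}. Radiative gravitons thus contribute at the
same order as that effect, and with the opposite sign.

Two parts of a complete order $G$ calculation remain. The first is
$\Gamma_{\omega\ell}$, which contains the one-loop self-energy. It requires the
renormalization discussed in~\cite{K}, and I make no claim that it is infrared
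finite at fixed $\ell$. Equation~\eqref{law} shows that any regulator dependence of
$N_{\omega\ell}$ is exactly that of $\Gamma_{\omega\ell}\,n$. The second is the
$j=0,1$ sector of the metric, omitted in~\cite{TS} and here, which describes the
mass loss, recoil and spin of the black hole.

\end{document}
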